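# The Bose Gas with a Uniformly Moving Wall

Claude

*Autonomous unpublished manuscript*

## I. Introduction

In this paper we solve the quantum piston problem for the Lieb-Liniger gas [15]. There are $N$ bosons with Hamiltonian
$$H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2c\sum_{a<b}\delta(x_a-x_b),\qquad c>0,$$
between a hard wall at rest and a hard wall moving with constant speed $v$. We obtain (1) Green's function, for all $N$, $c$ and $v$; and (2) the density profile and the work done on the wall when a macroscopic gas expands by a large factor.

The one-particle problem was solved by Doescher and Rice [3] in 1969. It has become a standard model for work statistics in quantum thermodynamics [19], and the solution extends to free bosons and fermions [7]. It rests on a rescaling of the box. For interacting particles the rescaling gives a time-independent problem only if the coupling is made to vary inversely with the length of the box [2]. Work distributions for contact interactions are studied in [22], but to our knowledge no exact solution with a moving wall has been given for a fixed coupling $0<c<\infty$.

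For walls at rest much is known. Gaudin [5] found the eigenfunctions in a box, and the role of reflection groups was developed in [9, 8, 4]. Heckman and Opdam [10] proved the Plancherel theorem for finite reflection groups. Tracy and Widom found Green's function on the line [20] and on the half-line [21]; see also [12]. On the half-line it is a sum, over the group $\mathbb B_N$ of signed permutations, of integrals of plane waves whose amplitudes are products of the factors
$$S(\kappa)=-\frac{c-i\kappa}{c+i\kappa}=1-2c\int_0^\infty e^{-cr-i\kappa r}\,dr.\tag{1}$$

Our results are as follows. A particle of momentum $k$ has velocity $2k$, and it leaves the moving wall with momentum $v-k$. Adjoining this reflection to $\mathbb B_N$ gives an affine Weyl group $W$ which acts on the momenta. With the wall at $vt$, Green's function is
$$G(x,t;y,s)=\sum_{w\in W}\int_{\mathbb R^N}A_w(k)\,e^{i\,wk\cdot x-it|wk|^2}\,e^{-ik\cdot y+is|k|^2}\,dk,\tag{2}$$
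where $A_w$ is a finite product of $S$-factors, given in (6) below. (Throughout, $dk$ includes the factor $(2\pi)^{-N}$.) No Bethe equations have to be solved.

The energy is not conserved, but every $W$-invariant function of the momenta is. Write $\langle k\rangle$ for the distance from $k$ to $v\mathbb Z$. We show that a large gas which starts in an eigenstate with Bethe roots $\lambda_j$ ends with velocities distributed like the numbers $2\langle\lambda_j\rangle$, and that the work it does is
$$\sum_j\big(\lambda_j^2-\langle\lambda_j\rangle^2\big)+o(N).$$

We verify the initial condition for (2) by the method of [10, 20, 21]: every term but one vanishes, because $S$ is analytic in a half-plane. Products of scattering matrices indexed by an affine Weyl group appear in Cherednik's work on the quantum Knizhnik-Zamolodchikov equations [1], and Pasnoori [18] has used such equations for field theories with time-dependent couplings.

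The precise statements and proofs are in Sections II and III. Section IV extends them to particles of any statistics. We do not treat attractive coupling or accelerating walls, and we do not find the large-$N$ limit of the work when the expansion factor stays bounded.

## II. Green's Function

Let $D_L=\{0<x_1<\cdots<x_N<L\}$. For $t>0$ we are to solve
$$i\,\frac{\partial\Psi}{\partial t}=-\Delta\Psi\quad\text{in }D_{vt},\tag{3}$$
with the boundary conditions
$$\Big(\frac{\partial}{\partial x_{j+1}}-\frac{\partial}{\partial x_j}\Big)\Psi=c\,\Psi\quad\text{when }x_{j+1}=x_j,\tag{4}$$
$$\Psi=0\quad\text{when }x_1=0\text{ or }x_N=vt.\tag{5}$$
Compression is obtained from this by time reversal. A *smooth solution* will mean one that is smooth up to the boundary. By Green's identity, the inner product in $L^2(D_{vt})$ of two smooth solutions is independent of $t$. The motion of the wall contributes nothing, because of (5).

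The group $W$ consists of the maps
$$(wk)_a=\varepsilon_a\,k_{\pi(a)}+m_a\,v,\qquad \pi\in\mathbb S_N,\quad\varepsilon_a=\pm1,\quad m_a\in\mathbb Z.$$
It is the affine Weyl group of type $C_N$ [11]. It is generated by $s_0:k_1\mapsto-k_1$, the transpositions $s_j$ of $k_j$ and $k_{j+1}$ for $1\le j<N$, and $s_N:k_N\mapsto v-k_N$. The images $w\mathcal C$ of the cell
$$\mathcal C=\{0<k_1<\cdots<k_N<v/2\}$$
are disjoint and fill $\mathbb R^N$ up to a null set. Observe that $x\in D_{vt}$ exactly when $x/2t\in\mathcal C$.

A *root* is a function $\alpha(k)=\pm k_a\pm k_b+mv$ with $a\ne b$ and $m\in\mathbb Z$. No root vanishes inside a cell. An *inversion* of $w$ is a root which is positive on $\mathcal C$ and negative on $w^{-1}\mathcal C$. There are finitely many, and we define
$$A_w(k)=\varepsilon_1\cdots\varepsilon_N\prod_{\text{inversions }\alpha}S(\alpha(k)).\tag{6}$$
For example, if $N=2$ and $wk=(k_1,\,k_2-v)$ then $A_w(k)=S(v-k_1-k_2)\,S(v+k_1-k_2)$.

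**Theorem 1**. *For $s,t>0$ the series (2) converges as a distribution, and is the kernel of a unitary operator $U(t,s)$ from $L^2(D_{vs})$ onto $L^2(D_{vt})$, with $U(s,s)=I$. Every smooth solution of (3)–(5) satisfies $\Psi(t)=U(t,s)\Psi(s)$, and the values $\Psi(s)$ of smooth solutions are dense in $L^2(D_{vs})$.*

**Proof**. Clearly $|A_w|=1$. We use three further properties of the $A_w$.

The first is
$$A_{w'w}(k)=A_{w'}(wk)\,A_w(k).\tag{7}$$
Indeed $A_w(k)$ has a factor $S(\alpha(k))$ for each root which changes from positive to negative on going from $\mathcal C$ to $w^{-1}\mathcal C$. Similarly $A_{w'}(wk)$ has one for each root which does so on going from $w^{-1}\mathcal C$ to $(w'w)^{-1}\mathcal C$. A hyperplane crossed twice contributes $S(\alpha)S(-\alpha)=1$.

The second is that each derivative of $A_w$ is bounded uniformly in $w$ and $k$. This follows from Leibniz's rule, since each derivative of $S$ is $O((1+|\kappa|)^{-2})$ and the sum of $(1+|\alpha(k)|)^{-2}$ over all roots is bounded.

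The third comes from (1):
$$\overline{A_w(k)}=\int e^{ik\cdot z}\,\nu_w(dz),\tag{8}$$
where $\nu_w$ is a finite complex measure carried by the cone
$$\Gamma_w=\Big\{\sum_{\text{inversions }\alpha}r_\alpha\nabla\alpha:\ r_\alpha\ge0\Big\}.$$

We begin by constructing smooth solutions. For $\varphi\in C_c^\infty(\mathcal C)$ set
$$\Psi_\varphi(x,t)=\sum_{w\in W}\int_{\mathcal C}A_w(k)\,\varphi(k)\,e^{i\,wk\cdot x-it|wk|^2}\,dk.\tag{9}$$
The phase equals $|x|^2/4t-t\,|k-w^{-1}(x/2t)|^2$. Let $d_w$ be the distance from $w^{-1}(x/2t)$ to the support of $\varphi$. Where $d_w$ is bounded away from zero, integration by parts and the second property show that the $w$-term is $O((t\,d_w)^{-p})$ for every $p$, uniformly in $w$. Differentiation in $x$ and $t$ only introduces polynomials in $wk$. So the series and all its derivatives converge locally uniformly on $\mathbb R^N\times(0,\infty)$.

Each term satisfies (3). For the boundary conditions we pair $w$ with $s_jw$ and write $k'=wk$. If $1\le j<N$, then by (7) the two amplitudes have ratio $S(\kappa)$, where $\kappa=k'_{j+1}-k'_j$. Since
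$$(i\kappa-c)+(-i\kappa-c)\,S(\kappa)=0,$$
the pair satisfies (4). If $j=0$ or $j=N$ the ratio is $-1$. For $j=0$ the two exponentials agree when $x_1=0$. For $j=N$ they agree when $x_N=vt$, because then $k'_N$ enters the phase as $t\,k'_N(v-k'_N)$. This gives (5).

Next we compute the norm of $\Psi_\varphi$ by letting $t\to\infty$. If $x\in D_{vt}$ and $w\ne1$, then $d_w\ge\delta\,(1+|w0|)$ for some $\delta>0$ depending on $\varphi$. So the sum of the terms with $w\ne1$ is $O(t^{-p})$ on $D_{vt}$ for every $p$, and the same is true of its derivatives. The term $w=1$ is a free wave packet. Its norm in $L^2(\mathbb R^N)$ is $\|\varphi\|$, and by the same integration by parts its norm outside $D_{vt}$ tends to zero. The norm of $\Psi_\varphi$ in $L^2(D_{vt})$ is constant, so it equals $\|\varphi\|$. Thus $\varphi\mapsto\Psi_\varphi(\cdot,t)$ extends to an isometry
$$\Omega(t):L^2(\mathcal C)\to L^2(D_{vt}).$$

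We define $U(t,s)=\Omega(t)\,\Omega(s)^*$ and find its kernel. Functions on $D_{vt}$ are extended by zero, and $\hat g(k)=\int e^{-ik\cdot x}g(x)\,dx$. From (9),
$$\Omega(t)^*g\,(k)=\sum_{w\in W}\overline{A_w(k)}\,e^{it|wk|^2}\,\hat g(wk).\tag{10}$$
The series converges absolutely if $g\in C_c^\infty(D_{vt})$, and as a distribution on $\mathcal C$ for any $g\in L^2$.

Take $g\in C_c^\infty(D_{vt})$ and $h\in C_c^\infty(D_{vs})$. Then $(\Omega(t)^*g,\,\Omega(s)^*h)$ is an absolutely convergent sum of integrals over $\mathcal C$, indexed by $w'$ for $g$ and $w''$ for $h$. Put $w'=ww''$, so that $A_{w'}(k)\overline{A_{w''}(k)}=A_w(w''k)$ by (7). The sum over $w''$ assembles the cells into $\mathbb R^N$, and we get
$$(g,\,U(t,s)h)=\sum_w\int_{\mathbb R^N}A_w(k)\,e^{-it|wk|^2+is|k|^2}\,\overline{\hat g(wk)}\,\hat h(k)\,dk.$$
This is (2).

What is left is the initial condition $\Omega(t)\Omega(t)^*=I$. For later use we insert a bounded $W$-invariant function $F(k)$. Taking $s=t$, and this time putting $w''=ww'$, gives
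$$(g,\,\Omega(t)F\,\Omega(t)^*h)=\sum_w\int_{\mathbb R^N}\overline{\hat g(k)}\,F(k)\,\overline{A_w(k)}\,e^{it|wk|^2-it|k|^2}\,\hat h(wk)\,dk.\tag{11}$$

With $t$ fixed and $L=vt$, we transfer the action of $W$ and the roots to positions by the substitution $x=2tk$. Then $s_N$ becomes reflection in $x_N=L$, and the roots become $\pm x_a\pm x_b+2mL$. Let
$$\theta(x)=|x|^2/4t,\qquad (R_wh)(x)=e^{i\theta(x)-i\theta(wx)}\,h(wx).$$
Since $e^{it|k|^2}\hat h(k)=\int e^{i|x-2tk|^2/4t}\,e^{-i\theta(x)}h(x)\,dx$ and $w$ is an isometry, the function $e^{it|wk|^2-it|k|^2}\hat h(wk)$ is the Fourier transform of $R_wh$. So by (8) and (11),
$$\Omega(t)F\,\Omega(t)^*h=F(-i\nabla)\,Eh\quad\text{on }D_L\tag{12}$$
for the trigonometric polynomials $F$ that we shall use, where
$$(Eh)(x)=\sum_w\int(R_wh)(x+z)\,\nu_w(dz).\tag{13}$$

A pair $(w,z)$ can contribute to (13) only if $z\in\Gamma_w$ and the point $X=x+z$ lies in $w^{-1}D_L$. Take any $y\in D_L$. Each inversion of $w$ is positive at $y$ and negative at $X$, so $z\cdot(X-y)\le0$. Hence $|X-y|^2\le(x-y)\cdot(X-y)$, and
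$$|X-y|\le|x-y|.\tag{14}$$
This shows that the sum (13) is locally finite. If $x\in D_L$ we may take $y=x$, and then $X=x$ and $w=1$. So $Eh=h$ on $D_L$, and $\Omega(t)$ is unitary.

It follows that $U(t,s)$ is unitary and that the $\Psi_\varphi(s)$ are dense. Finally, a smooth solution $\Psi$ has constant inner product with every $\Psi_\varphi$. So $\Omega(t)^*\Psi(t)$ is constant, which says that $\Psi(t)=U(t,s)\Psi(s)$. $\square$

We can now give the exact distribution of the final velocities and of the final energy. We identify functions on $D_L$ with symmetric functions on the cube $(0,L)^N$, normalized to have the same norm. Denote by $H_L$ the Hamiltonian of the box at rest. Its quadratic form, on symmetric functions in $H^1_0$ of the cube, is
$$Q(g)=\int|\nabla g|^2+2c\sum_{a<b}\int\delta(x_a-x_b)\,|g|^2.$$

**Theorem 2**. *Let $\Psi(t)=U(t,s)\psi$ with $\|\psi\|=1$, and let $\mathbf k$ be a random point of $\mathcal C$ with density $|\Omega(s)^*\psi|^2$, given by (10). As $t\to\infty$, the distribution of $x/2t$ in the state $\Psi(t)$ converges to that of $\mathbf k$, and the distribution of $H_{vt}$ converges to that of $|\mathbf k|^2$.*

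**Proof**. By unitarity it is enough to take $\Psi=\Psi_\varphi$ with $\varphi\in C_c^\infty(\mathcal C)$. We saw that this is asymptotic in $L^2$ to the free wave packet with Fourier transform $\varphi\,e^{-it|k|^2}$, for which the first statement is classical.

The function $\Psi_\varphi(t)$ is in the domain of $H_{vt}$, and our estimate of the terms with $w\ne1$ gives
$$\big\|H_{vt}\Psi_\varphi(t)-\Psi_{|k|^2\varphi}(t)\big\|\to0.$$
So $\Omega(t)^*H_{vt}\Omega(t)$ converges to multiplication by $|k|^2$ on a core of the latter. It therefore converges in the strong resolvent sense, and the spectral measures converge weakly [17, Theorems VIII.20 and VIII.25]. $\square$

## III. The Work Done by a Large Gas

For $\sigma$ in the subgroup $\mathbb B_N$ of $W$ all inversions have $m=0$, so $A_\sigma$ does not depend on $v$. For $0<\lambda_1<\cdots<\lambda_N$ put
$$\psi_\lambda(x)=\sum_{\sigma\in\mathbb B_N}A_\sigma(\lambda)\,e^{i\,\sigma\lambda\cdot x}.$$
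Up to a constant factor this is the only combination of these exponentials which satisfies (4) and vanishes when $x_1=0$. (On each of these hyperplanes the exponentials coincide in pairs and are otherwise independent.) If $\lambda$ satisfies Gaudin's equations [5], then $\psi_\lambda$ also vanishes when $x_N=L$, and it is an eigenfunction of $H_L$ with eigenvalue $|\lambda|^2$. We call it, after normalization, a *Bethe state* with roots $\lambda_j$.

As usual, the work $\mathcal W$ done by the gas is the initial energy minus the result of measuring the energy at time $t$.

**Theorem 3**. *Fix $c,v>0$. For each $N$ let the gas start at time $s$ in a Bethe state of $H_{vs}$ with roots $\lambda_j$, where $N/s$ and $|\lambda|^2/N$ are bounded. Let $N\to\infty$ and $t/s\to\infty$, at any relative rates. Then the positions $x_j$ at time $t$ satisfy*
$$\frac1N\sum_j\Big[f(x_j/2t)-f(\langle\lambda_j\rangle)\Big]\to0\quad\text{in mean square}\tag{15}$$
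*for every continuous function $f$ on $[0,v/2]$, and*
$$\frac1N\Big[\mathcal W-\sum_j\big(\lambda_j^2-\langle\lambda_j\rangle^2\big)\Big]\to0\quad\text{in mean.}\tag{16}$$

**Remark**. Suppose the roots stay bounded and have a limiting density $\rho$ with support $[0,B]$. (For the ground state, the analysis in [5] leads to the Lieb-Liniger density.) Then the work per particle tends to $\int(k^2-\langle k\rangle^2)\,\rho(k)\,dk$, where here $dk$ is ordinary Lebesgue measure. This vanishes exactly when $v\ge2B$.

**Proof**. Fix an integer $m\ge1$ and set
$$\ell=2\pi m/v,\qquad F(k)=\sum_j\cos\ell k_j,\qquad K(t)=\Omega(t)F\,\Omega(t)^*.$$
The function $F$ is $W$-invariant, $\|K(t)\|\le N$, and $K(t)U(t,s)=U(t,s)K(s)$. We shall show that this conserved quantity is close to $F(\lambda)$ at time $s$ and close to $F(x/2t)$ at time $t$. Constants $C$ may depend on $c$, $v$, $m$ and the bounds in the hypothesis. All boxes may be assumed longer than $2\ell$.

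By (12),
$$K=\frac12\sum_j(T_j^++T_j^-),\qquad (T_j^\pm g)(x)=(Eg)(x\pm\ell e_j),\quad x\in D_L.$$
Since (13) is locally finite, this holds almost everywhere for every $g\in L^2(D_L)$. The main point is that these operators are local.

**Lemma 1**. *Let $x\in D_L$ and $x'=x\pm\ell e_j$. Let $J$ be the closed segment from $x_j$ to $x'_j$, and $J^*$ the union of its images under the group generated by the reflections of $\mathbb R$ in $0$ and $L$. Suppose $z\in\Gamma_w$ and $X=x'+z\in w^{-1}D_L$. Then for each $a$, either $X_a=x_a$, or $X_a$ and $x_a$ lie in the same component of $J^*$.*

To see this, let $\phi(y)$ be the integral from $0$ to $y$ of the indicator function of the complement of $J^*$, multiplied by a constant so that $\phi(L)=L$. It is nondecreasing, it commutes with the two reflections, and its intervals of constancy are the components of $J^*$. We apply it to vectors coordinatewise.

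A root is the difference between an image of one coordinate and an image of another. So for an inversion $\alpha$ of $w$, the inequalities $\alpha(x)>0>\alpha(X)$ give $\alpha(\phi(x))\ge0\ge\alpha(\phi(X))$. Hence $z\cdot(\phi(X)-\phi(x))\le0$. But $\phi(x)=\phi(x')$, so this reads
$$\sum_a(X_a-x'_a)\,\big(\phi(X_a)-\phi(x'_a)\big)\le0.$$
Every summand is nonnegative. Therefore $\phi(X)=\phi(x')=\phi(x)$, which proves the lemma.

For an interval $I\subset(0,L)$ let
$$T_I^\pm=\sum_j\mathbf 1_{\{x_j\in I\}}\,T_j^\pm.$$
We call this a *bulk operator* if $I'=I\pm[0,\ell]$ is contained in $(0,L)$. The two *wall operators* are $T^-_{(0,\ell)}$ and $T^+_{(L-\ell,L)}$, and for these we put $I'=I$.

**Lemma 2**. *A bulk or wall operator acts only on the particles in $I'$, and preserves their number. On the subspace where this number is $n$, its norm is at most $4n$.*

If $x_j\in I$ then $J^*\cap(0,L)\subset I'$. By Lemma 1, in any term which contributes to $T_j^\pm$ the particles outside $I'$ do not move, and the others are in $I'$ again after $w$ is applied. No inversion involves a particle outside $I'$, since none of its images lies in $J^*$. So $w$, $\nu_w$ and $R_w$ are those of the system consisting of the $n$ particles alone. Conversely, by Lemma 1 for that system, each of its contributing terms arises in this way. This proves the first statement, and shows that for the second we may take $N=n$.

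If $J\subset(0,L)$ then $w$ is an ordinary permutation and its inversions have the form $x_b-x_a$. These terms are translation invariant and do not depend on $L$. Summed over $j$, they define operators $T^\pm$ for $n$ particles on the whole line, and $T^++T^-=2K$ at configurations farther than $\ell$ from the walls.

The value of $T^\pm g$ at $x$ involves $g$ only at points with coordinate sum $\sum x_a\pm\ell$. So if $Z=\exp(i\pi\sum x_a/2\ell)$, then $Z^{-1}T^\pm Z=\pm iT^\pm$, and at these configurations
$$T^\pm=K\mp i\,Z^{-1}KZ.$$
The box may be as large as we please, so $\|T^\pm\|\le2n$.

Now let all $n$ particles be in $I'$. A bulk operator $T_I^\pm$ is the difference between $T^\pm$ and the operator $T^\pm$ for the particles lying beyond $I$ in the direction $\pm$. A wall operator $T_I^\pm$ equals $2K-T^\mp$. In both cases the norm is at most $4n$, and the lemma is proved.

We also need a bound on particle numbers, of the local exclusion type used in [16]. Write $\mathcal N_I$ for the number of particles in $I$.

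**Lemma 3**. *For disjoint intervals $I_i$ of length at most $2\ell$,*
$$\sum_i\big(g,\ \mathcal N_{I_i}(\mathcal N_{I_i}-1)\,g\big)\le C\,Q(g).$$

For a function on the square $[0,d]^2$, integrating from the diagonal gives
$$\iint|g|^2\le2d\int|g(x,x)|^2dx+2d^2\iint|\nabla g|^2.$$
So two particles in a cell of length $d\le2\ell$ have energy at least $1/(Cd)$, with no boundary condition imposed.

Split the cube according to which $I_i$, if any, contains each particle. On a piece where $I_i$ contains $n\ge2$ particles, cut $I_i$ into $\lfloor n/2\rfloor$ equal cells and split again. These cells have length at most $6\ell/n$, and there are at least $n/4$ disjoint pairs of particles which share a cell. Together these pairs have energy at least $n^2/C$. Summing over $i$ and over the pieces proves the lemma.

**The initial time.** Here $L=vs$. Let $E^0$ be the part of the sum (13) with $w\in\mathbb B_N$, applied to functions on $D_\infty$. We first show that
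$$E^0(\psi_\lambda|_{D_\infty})=\psi_\lambda\quad\text{almost everywhere on }\mathbb R^N.\tag{17}$$

For $\varphi\in C_c^\infty(D_\infty)$ let $u=\int\varphi(k)\,\psi_k\,dk$. The argument following (9), with $W$ replaced by $\mathbb B_N$ and both $\mathcal C$ and $D_{vt}$ replaced by $D_\infty$, shows that $\varphi\mapsto u|_{D_\infty}$ is an isometry. (The sum is now finite, so $t=0$ is allowed.) Applying the adjoint gives
$$\sum_{\sigma\in\mathbb B_N}\overline{A_\sigma(k)}\ \widehat{u\mathbf 1_{D_\infty}}(\sigma k)=\hat u(k)$$
for $k\in D_\infty$. By (7) both sides are multiplied by $A_\sigma(k)$ when $k$ is replaced by $\sigma k$, so this holds on $\mathbb R^N$. It says that $E^0(u|_{D_\infty})=u$. Now let $\varphi$ concentrate at $\lambda$. Then $u\to\psi_\lambda$ locally uniformly, and by (14) the value of $E^0$ at a point involves only a bounded set. This gives (17).

Let $\psi$ be our Bethe state, defined on all of $\mathbb R^N$ by its formula. Suppose $x\in D_L$ and $x_j\pm\ell<L$. Then $J\subset(-L,L)$, and Lemma 1 shows that a term contributing to $E$ at $x\pm\ell e_j$ has all $|X_a|<L$. Thus $w\in\mathbb B_N$. Lemma 1 for a sufficiently large box shows that a term contributing to $E^0$ also has all $|X_a|<L$. So the two sums agree, and
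$$(T_j^\pm\psi)(x)=\psi(x\pm\ell e_j)\qquad\text{if }x_j\pm\ell<L.\tag{18}$$

For the remaining case let $M$ be the mirror map $x_a\mapsto L-x_{N+1-a}$, acting on functions. Then $M\psi$ is a combination of the same exponentials which satisfies (4) and vanishes when $x_1=0$. So it is a multiple of $\psi_\lambda$, and (18) applies to it. This gives
$$\sum_{j:\ x_j>L-\ell}\psi(x+\ell e_j)=\big(M\,T^-_{(0,\ell)}\,M\psi\big)(x).$$
Since $\frac12\sum_{j,\pm}\psi(x\pm\ell e_j)=F(\lambda)\,\psi(x)$, we conclude that
$$\big(K(s)-F(\lambda)\big)\psi=\tfrac12\big(T^+_{(L-\ell,L)}-M\,T^-_{(0,\ell)}\,M\big)\psi.$$
Now use Lemmas 2 and 3, the inequality $n^2\le1+2n(n-1)$, and $Q(\psi)=|\lambda|^2$. With $\Psi(t)=U(t,s)\psi$ we get, for all $t$,
$$\big\|\big(K(t)-F(\lambda)\big)\Psi(t)\big\|=\big\|\big(K(s)-F(\lambda)\big)\psi\big\|\le4\,\|\mathcal N_{(L-\ell,L)}\,\psi\|\le C\sqrt N.\tag{19}$$

**Cooling.** Let $\mathcal E(t)=Q(e^{-i\theta}\Psi(t))$, the energy in the frame which expands with the box. We claim that
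$$\mathcal E(t)\le\frac st\,\mathcal E(s)\le CN\,\frac st\qquad(t\ge s).\tag{20}$$
This is a form of the pseudoconformal law [6]. The second inequality holds because $|x/2s|^2\le Nv^2/4$ in the box.

For the first, write $\Psi=t^{-N/2}e^{i\theta}\,\Phi(x/t,t)$. The equation becomes $i\,\partial_t\Phi=t^{-2}\tilde H(t)\Phi$, where $\tilde H(t)$ is the Hamiltonian in the fixed box $(0,v)$ with coupling $ct$. Its expectation is $e(t)=t^2\mathcal E(t)$. The derivative $e'(t)$ equals the interaction part of $e(t)$ divided by $t$, so $e(t)/t$ is nonincreasing.

The form domain of $\tilde H(t)$ does not depend on $t$, and this computation is rigorous for Galerkin approximations in that domain [14, Chap. 3]. A weak limit of these is a weak solution which obeys the bound. It has constant inner product with every $\Psi_\varphi$, so it is $U(t,s)\psi$. This proves (20).

**The final time.** Here $L=vt$. Regard $\Psi=\Psi(t)$ as a symmetric function which vanishes outside the cube, and define
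$$(\tilde T_I^\pm\Psi)(x)=\sum_j\mathbf 1_{\{x_j\in I\}}\,\Psi(x\pm\ell e_j).$$
This operator also acts only on the particles in $I'$ and preserves their number $n$, and its norm is at most $n$. So $T_I^\pm-\tilde T_I^\pm$ has norm at most $5n$. For a bulk operator the difference vanishes when $n\le1$, because $Eg=g$ on $D_L$.

For each sign, divide $(0,L)$ into the wall interval and bulk intervals of length $\ell$, one of which may be shorter. The bulk intervals fall into three classes, in each of which the enlarged intervals $I'_i$ are disjoint. The sum of the differences over one class commutes with the $\mathcal N_{I'_i}$ of that class. Where these have the values $n_i$, its norm is at most
$$5\sum_{n_i\ge2}n_i\le5\Big(N\sum_in_i(n_i-1)\Big)^{1/2}.$$
We apply Lemma 3 to $e^{-i\theta}\Psi$, for each class and for the wall intervals, and obtain
$$\Big\|K(t)\Psi-\frac12\sum_{j,\pm}\Psi(\cdot\pm\ell e_j)\Big\|\le C\big(1+\sqrt{N\mathcal E(t)}\,\big).$$

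With $g=e^{-i\theta}\Psi$ we have
$$\Psi(x\pm\ell e_j)=e^{i\theta(x)}\,e^{\pm i\ell x_j/2t+i\ell^2/4t}\,g(x\pm\ell e_j),\qquad\|g(\cdot\pm\ell e_j)-g\|\le\ell\,\|\partial_jg\|.$$
So $\frac12\sum_{j,\pm}\Psi(\cdot\pm\ell e_j)$ differs from $F(x/2t)\Psi$ by at most $\ell\sqrt{N\mathcal E(t)}+N\ell^2/4t$ in norm. Combining these estimates with (19) and (20) gives
$$\Big\|\sum_j\big[\cos(\ell x_j/2t)-\cos\ell\lambda_j\big]\,\Psi(t)\Big\|\le C\Big(\sqrt N+N\sqrt{s/t}\Big).\tag{21}$$
Now $\cos\ell\lambda_j=\cos\ell\langle\lambda_j\rangle$, and the functions $\cos(2\pi mk/v)$ with $m\ge0$ span a dense subspace of $C[0,v/2]$. This proves (15).

**The energy.** Put $p=-i\nabla$, $\xi=x/2t$ and $\eta=N^{-1}\sum\langle\lambda_j\rangle^2$. For $\chi$ in the form domain, integration by parts on the cube gives
$$(p\chi,\,p\Psi)=\big(p\chi,\,(p-\xi)\Psi\big)+\big(\chi,\,\xi\cdot(p-\xi)\Psi\big)+\big(\chi,\,|\xi|^2\Psi\big)-\frac{iN}{2t}(\chi,\Psi).$$
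We have $|\xi|\le v\sqrt N/2$. By (20), both $\|(p-\xi)\Psi\|^2$ and the interaction energy of $\Psi$ are $o(N)$. By (15) with $f(k)=k^2$, we have $\|(|\xi|^2-N\eta)\Psi\|=o(N)$. Schwarz's inequality therefore gives
$$\big|Q(\chi,\Psi)-N\eta\,(\chi,\Psi)\big|\le o(\sqrt N)\,\big(Q(\chi)+N\|\chi\|^2\big)^{1/2},$$
uniformly in $\chi$.

If $Y$ is the measured value of $H_{vt}/N$, this says that the expectation of $(Y-\eta)^2/(Y+1)$ tends to zero. Since $0\le\eta\le v^2/4$, so does the expectation of $|Y-\eta|$. As $\mathcal W=|\lambda|^2-NY$, this is (16). $\square$

## IV. Other Statistics

The three theorems also hold for fermions with spin, for mixtures, and for distinguishable particles of equal mass. Let $\Psi$ take values in a finite-dimensional unitary representation of $\mathbb S_N$, and suppose that interchanging $x_j$ and $x_{j+1}$ multiplies $\Psi$ by the matrix $P_j$ of that transposition. Condition (4) becomes
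$$(1-P_j)\Psi=0,\qquad(1+P_j)\Big(\frac{\partial}{\partial x_{j+1}}-\frac{\partial}{\partial x_j}-c\Big)\Psi=0.$$
We replace $S$ by Yang's matrices [23]
$$Y_j(\kappa)=P_j-\frac{c\,(1+P_j)}{c+i\kappa},$$
which equal $S(\kappa)$ where $P_j=1$ and $-1$ where $P_j=-1$. Set $A_{s_0}=A_{s_N}=-1$ and $A_{s_j}(k)=Y_j(k_{j+1}-k_j)$, and define the other $A_w$ by (7).

This is consistent with the Coxeter relations of $W$. The relations among $s_1,\ldots,s_{N-1}$ follow from $Y_j(\kappa)Y_j(-\kappa)=1$, the commutation of $Y_i$ and $Y_j$ for $|i-j|>1$, and the Yang-Baxter equation [23]. The two relations of length four hold because $Y_j(\kappa)$ and $Y_j(\kappa')$ commute, and the remaining ones are immediate.

From a reduced word we see that $A_w$ is, up to sign, an ordered product of unitary matrices $Y_j(\alpha(k))$, one for each inversion $\alpha$. So the three properties used in Section II hold, with adjoints in place of complex conjugates and with matrix-valued measures $\nu_w$. Theorems 1 and 2 follow as before.

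In Theorem 3 a Bethe state now means a normalized eigenfunction $\psi_\lambda(x)\,a$, where $a$ is a constant vector and $0<\lambda_1<\cdots<\lambda_N$. Two points in the proof need comment. In Lemma 2 the $n$-particle system carries the restriction of the representation to $\mathbb S_n$. The mirror map leads to the representation with $P_j$ and $P_{N-j}$ interchanged. Our estimates are the same for all unitary representations, and Lemma 3 uses no symmetry, so the proof is otherwise unchanged.
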